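\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\def\op{\operatorname}
\def\C{\mathbb{C}}
\def\Z{\mathbb{Z}}
\def\Fb{\bar{\mathbb{F}}_p}
\def\G{{\bf G}}
\def\K{\mathcal{K}}
\def\N{\mathcal{N}}
\def\Mtr{\mathbb{M}(\op{tr})}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{Prop}[Thm]{Proposition}
\theoremstyle{definition}
\newtheorem{Rem}[Thm]{Remark}

\begin{document}

\centerline{\large\bf The Complex Group Algebras of Simple Algebraic Groups}
\centerline{\large\bf over $\Fb$ and Their Modules of Finite Length}

\bigskip
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Let $\G$ be a simple algebraic group over $\Fb$, and let $\C\G$ be the group algebra of the abstract group $\G$. We determine the category of all $\C\G$-modules up to equivalence. It remembers exactly three things: the prime $p$, the order of the center, and whether the rank is one. For trivial center the same holds for the algebra itself, so that, for example, $\C[PGL_3(\Fb)]\cong\C[E_8(\Fb)]$. For trivial center we also classify all $\C\G$-modules of finite length up to automorphisms of $\C\G$. In particular, every nontrivial irreducible representation is a twist of the Steinberg module, and the pair $(\C\G,\C[\G/{\bf B}])$ depends only on $p$ and the rank.
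\end{abstract}

\section{Introduction}
A reductive group $\G$ over $\Fb$ is the union of the finite groups of Lie type $G_q$. In \cite{X}, Xi studied its abstract representations from this point of view. The first problem he posed there is to develop a theory of modules over the group algebra, and in particular to classify the irreducible ones.

For the finite groups, the complex group algebra carries a great deal of the structure of the group. The endomorphism algebra of $\C[G_q/B_q]$ is a Hecke algebra, isomorphic to the group algebra of the Weyl group. Moreover, a finite simple group is determined by its complex group algebra (see \cite{TV}).

For $\G$ itself, the known results mainly concern particular families of modules. The Steinberg module is irreducible \cite{X,Y,PS}. Chen and Dong proved in \cite{CD1} that the permutation module on $\G/{\bf B}$ has $2^f$ pairwise non-isomorphic composition factors in cross characteristic, where $f$ is the semisimple rank, and they asked what takes the place of the Hecke algebra. Modules induced from other characters of ${\bf B}$ were treated in \cite{CD2}, and the irreducible modules with a ${\bf B}$-stable line were classified in \cite{Ch}. Extensions were studied in \cite{CD3}, where for $SL_2$ it is decided which of these irreducible modules extend each other. As for the group algebra as a whole, Hartley and Zalesskii \cite{HZ} showed that if $\G$ is simple with trivial center, then the augmentation ideal is the only nonzero proper ideal of $\C\G$.

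In this paper we determine the whole category of complex representations. Let $\G$ be simple. We prove that $p$, the order of the center, and whether the rank is one form a complete set of invariants of this category (Theorem \ref{main}). All simple groups over $\Fb$ with trivial center and rank at least two even have isomorphic group algebras. For trivial center we then show that the modules of length $n$, up to automorphisms of $\C\G$, correspond bijectively to the conjugacy classes of basic subalgebras of $M_n(\C)$, with a marking that records the trivial module (Theorem \ref{length}). Thus, if one works up to automorphisms of $\C\G$, Xi's classification problem has a complete answer: there are two irreducible modules, the trivial one and the Steinberg module. Another consequence is that $E_8$ and $PGL_9$ give the same algebra acting in the same way on the permutation module (Corollary \ref{flag}). So, in contrast with the finite case, no substitute for the Hecke algebra built from these data alone can detect even the order of the Weyl group.

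The algebra $\C\G$ is a union of finite dimensional semisimple algebras, so by a theorem of Elliott it is determined by its ordered group $K_0$ and the class of $\C\G$. We compute this group without using the character tables of the $G_q$, in three steps. (1) Brauer lifts of rational representations of centralizers show that $K_0[1/p]$ is free over $\Z[1/p]$. (2) Atiyah's filtration of the character ring and a weight argument of Quillen show that the classes not detected by Brauer lifts of representations of $\G$ are $p$-divisible. (3) Gluck's character bound gives the positive cone. The classification of modules uses a back-and-forth argument modeled on the homogeneity theorems for pure states of $C^*$-algebras, due to Powers \cite{Po} and Kishimoto, Ozawa and Sakai \cite{KOS}.

Section 2 fixes notation and collects the tools we need. The main theorem is proved in Section 3. Section 4 treats modules of finite length and the permutation module, and Section 5 lists some questions.

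\section{Notation and Preliminaries}
Algebraic groups are linear, are defined over $\Fb$, and are identified with their groups of points. They are countable and locally finite, and their semisimple elements are the $p'$-elements. A \emph{simple} algebraic group is a connected semisimple group with irreducible root system. Let $\G$ be such a group, with center $Z$, split over $\mathbb{F}_p$. Let ${\bf B}={\bf T}{\bf U}$ be a split Borel subgroup, $\Phi^+$ the set of positive roots, ${\bf U}_\alpha$ the root subgroups, and $W$ the Weyl group. We write $G_q$, $U_{\alpha,q}$, etc.\ for the groups of $\mathbb{F}_q$-points, and $\op{tr}$ for the trivial module. Subalgebras contain the identity.

A $\C$-algebra $A$ is \emph{ultramatricial} if it is the union of an increasing sequence of finite dimensional semisimple subalgebras. The group $K_0(A)$ is ordered by the cone of classes of finitely generated projective modules, and $[P]\le[P']$ holds exactly when $P$ is isomorphic to a direct summand of $P'$.

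\begin{Lem}[{\cite{E}; see \cite[Chapter 15]{Go}}]\label{elliott}
Two ultramatricial algebras $A$ and $A'$ are Morita equivalent if and only if there is an isomorphism of ordered groups $K_0(A)\to K_0(A')$. They are isomorphic if and only if there is one that sends $[A]$ to $[A']$.
\end{Lem}

For a finite group $H$, let $R(H)$ be the ring of virtual characters. For class functions on $H$ put $(f,\xi)=|H|^{-1}\sum_{h\in H}f(h)\xi(h^{-1})$.

\begin{Lem}[\cite{Gl1,Gl2}]\label{gluck}
Let $\G$ be simple and simply connected. There is a constant $c$ such that, for all large $q$, we have $|\eta(g)|\le cq^{-1/2}\eta(1)$ for every nontrivial irreducible character $\eta$ of $G_q$ and every noncentral $g\in G_q$.
\end{Lem}

\begin{Lem}[\cite{A}]\label{atiyah}
Let $R_1(H)$ be the ideal of virtual characters of degree zero. There is a filtration $R_1(H)\supset R_2(H)\supset\cdots$, compatible with pull-back along group homomorphisms, such that

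\noindent $(1)$ $R_j(H)/R_{j+1}(H)$ is naturally a subquotient of $H^{2j}(H,\Z)$;

\noindent $(2)$ every power of $R_1(H)$ contains some $R_j(H)$.
\end{Lem}

Let $\mathcal{O}\subset\C$ be the ring generated by all roots of unity. It is a free $\Z$-module. Fix a maximal ideal $\mathfrak{p}$ containing $p$ and identify $\mathcal{O}/\mathfrak{p}$ with $\Fb$. Each element of $\Fb^\times$ lifts to a unique root of unity of order prime to $p$. For a finite dimensional rational representation $\rho$ of an algebraic group ${\bf H}$, let $\beta_\rho(g)$ be the sum of the lifts of the eigenvalues of $\rho(g)$. The class function $\beta_\rho$ depends only on the semisimple part of $g$, and it reduces modulo $\mathfrak{p}$ to the trace of $\rho$. By \cite[Theorem 1]{Gr}, its restriction to any finite subgroup is a virtual character.

\begin{Lem}\label{sep}
Let ${\bf H}$ be an algebraic group, possibly disconnected, and let $\Sigma$ be a finite set of pairwise non-conjugate semisimple elements of ${\bf H}$. The functions $\beta_\rho$ span the space of $\C$-valued functions on $\Sigma$, and their reductions span the space of $\Fb$-valued functions on $\Sigma$.
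\end{Lem}
\begin{proof}
Both spans are algebras. So it suffices to show that semisimple elements $s,s'$ having the same trace in every rational representation are conjugate.

Suppose first that ${\bf H}^\circ$ is reductive. We use Brauer's $p$-th power argument. A regular class function $\varphi$ on ${\bf H}$ is a matrix coefficient of some $\rho$. Hence it comes from a linear form on the algebra $E$ spanned by $\rho({\bf H})$, and this form vanishes on the span $[E,E]$ of the commutators. The simple $E$-modules are rational ${\bf H}$-modules, so $\rho(s)-\rho(s')\in[E,E]+\op{rad}E$. The $p$-th power map induces an additive endomorphism of $E/[E,E]$. A suitable iterate of it fixes the images of $\rho(s)$ and $\rho(s')$ and kills the image of $\op{rad}E$. Thus $\rho(s)-\rho(s')\in[E,E]$, and $\varphi(s)=\varphi(s')$. Semisimple classes are closed \cite[9.2]{Bo}, and regular class functions separate closed classes by geometric reductivity \cite{Ha}. Hence $s$ and $s'$ are conjugate.

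In general we may therefore assume that $s'\in sR_u({\bf H})$. Then $\langle s\rangle$ and $\langle s'\rangle$ are complements to the normal Sylow $p$-subgroup of the finite group $\langle s,s'\rangle$. By the Schur--Zassenhaus theorem they are conjugate under $R_u({\bf H})$, and such a conjugation sends $s$ to $s'$.
\end{proof}

We also need two facts on abelian groups. The first is a form of Pontryagin's criterion, and the second is a variant of a theorem of J.~Erd\H{o}s on free presentations.

\begin{Lem}\label{abel}
Let $\Omega$ be $\Z$ or $\Z[1/p]$.

\noindent $(1)$ If the elements of a countable $\Omega$-module $X$ are separated by homomorphisms to free $\Omega$-modules, then $X$ is free.

\noindent $(2)$ Up to isomorphism there is only one pair $(X,\tau)$ consisting of a countable free $\Omega$-module and a surjective homomorphism $\tau:X\to\mathbb{Q}$.
\end{Lem}
\begin{proof}
(1) The module $X$ is torsion free. Finitely many of the homomorphisms embed a given submodule of finite rank into a free module, so that submodule is finitely generated. Write $X$ as an increasing union of pure submodules of finite rank. The successive quotients are free, hence so is $X$.

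(2) The rank of $X$ is infinite, so $X$ is a direct sum of infinitely many modules of rank two. On each of them $\tau$ has cyclic image and therefore kills a direct summand of rank one. So $\ker\tau$ contains a free direct summand of $X$ of infinite rank. For a second pair $(X',\tau')$ we get $(X,\tau)\cong(X\oplus X',\tau\oplus0)$. Write $\tau'=\tau\sigma$ with $\sigma:X'\to X$. The automorphism $(x,x')\mapsto(x+\sigma x',x')$ identifies the last pair with $(X\oplus X',\tau\oplus\tau')$, and the result follows by symmetry.
\end{proof}

\section{The proof of the main theorem}
We shall prove the following classification.

\begin{Thm}\label{main}
Let $\G$ and $\G'$ be simple algebraic groups over $\Fb$ and $\bar{\mathbb{F}}_{p'}$. The categories of $\C\G$-modules and $\C\G'$-modules are equivalent if and only if

\noindent $(\op{a})$ $p=p'$;

\noindent $(\op{b})$ the centers of the abstract groups $\G$ and $\G'$ have the same order;

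\noindent $(\op{c})$ the two ranks are both equal to $1$ or both at least $2$.

\noindent If these conditions hold and the centers are trivial, then $\C\G\cong\C\G'$ as $\C$-algebras.
\end{Thm}

Until the final step of the proof, $\G$ is simply connected. The group $\K=K_0(\C\G)$ is the direct limit, under induction, of the groups $R(H)$ for the finite subgroups $H\subset\G$. It is countable and torsion free. Write $[H,\xi]$ for the image of $\xi\in R(H)$; it does not change when $(H,\xi)$ is conjugated. For a class function $f$ on $\G$ put
$$\langle f,[H,\xi]\rangle=(f|_H,\xi).$$
This is well defined by Frobenius reciprocity.

\begin{Lem}\label{classes}
Send $x\in\K\otimes\C$ to the function $C\mapsto\langle1_C,x\rangle$ on the set of conjugacy classes of $\G$. This identifies $\K\otimes\C$ with the space of finitely supported functions on that set.
\end{Lem}
\begin{proof}
Surjectivity is seen by using cyclic subgroups. Suppose that $[H,\xi]$ is sent to zero. Choose a finite group $H'\supset H$ such that elements of $H$ which are conjugate in $\G$ are conjugate in $H'$. Every value of $\op{Ind}_H^{H'}\xi$ is then a multiple of some $\langle1_C,[H,\xi]\rangle$. Hence $\op{Ind}_H^{H'}\xi=0$.
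\end{proof}

Let $\N\subset\K$ be the common kernel of the homomorphisms $\langle\beta_\rho,-\rangle:\K\to\Z$, where $\rho$ runs over the rational representations of $\G$.

\begin{Prop}\label{K0}
The group $\K/\N$ is a free $\Z$-module, and $\N$ is a free $\Z[1/p]$-module.
\end{Prop}

\noindent The first assertion follows from Lemma \ref{abel} (1). The second follows from Claims 1 and 3 below, since $\Z[1/p]$ is a principal ideal domain.

\medskip
\noindent{\bf Claim 1.} {\it The $\Z[1/p]$-module $\K[1/p]$ is free.}

\smallskip
\noindent{\bf Claim 2.} {\it Let ${\bf V}\subset{\bf U}$ be a subgroup which is a product of root subgroups, and let $P\subset{\bf V}$ be a finite subgroup. There is a $q$ with $P\subset V_q$ such that every $T_q$-invariant element of $R_1(V_q)\otimes\Fb$ restricts to zero in $R(P)\otimes\Fb$.}

\smallskip
\noindent{\bf Claim 3.} {\it We have $\N=p\N$.}

\begin{proof}[Proof of Claim 1]
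Let $u\in\G$ be unipotent and let $\rho$ be a rational representation of $C_\G(u)$. Define $f_{u,\rho}(g)=\beta_\rho(s)$ if $g$ is conjugate to $su$ with $s\in C_\G(u)$ semisimple, and $f_{u,\rho}(g)=0$ otherwise. The classes of $\G$ with unipotent part conjugate to $u$ correspond bijectively to the semisimple classes of $C_\G(u)$. So the $f_{u,\rho}$ are well defined, and by Lemma \ref{sep} they span all functions on any finite set of classes of $\G$. By Lemma \ref{classes} they separate the elements of $\K$. In view of Lemma \ref{abel} (1), it remains to show that $\langle f,\K\rangle\subset\mathcal{O}[1/p]$ for $f=f_{u,\rho}$.

Let $v$ run over representatives of the classes of $p$-elements of $H$, and put $L_v=C_H(v)$. Then
$$\langle f,[H,\xi]\rangle=\sum_v\frac1{|L_v|}\sum_{s\in L_v\text{ a }p'\text{-element}}f(sv)\,\xi(s^{-1}v^{-1}).$$
On $p'$-elements, $s\mapsto f(sv)$ agrees with a virtual character of $L_v$. As $v$ is central in $L_v$, the function $s\mapsto\xi(s^{-1}v^{-1})$ lies in $R(L_v)\otimes\mathcal{O}$. Finally, the characteristic function of the $p'$-elements, multiplied by the $p$-part of $|L_v|$, is a character on each nilpotent subgroup. It is therefore a virtual character by Brauer's characterization of characters. So the term of each $v$ lies in $\mathcal{O}[1/p]$.
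\end{proof}

\begin{proof}[Proof of Claim 2]
For $\xi\in R(P)$, the virtual character $g\mapsto\xi(g^p)$ is congruent to $\xi^p$ modulo $pR(P)$. Hence $\xi^{|P|}\equiv\xi(1)$, and some power of $R_1(P)$ lies in $pR(P)$. By Lemma \ref{atiyah} (2) there is an $n$ with $R_n(P)\subset pR(P)$.

Choose a cocharacter $\lambda$ of ${\bf T}$ and an integer $h$ with $1\le\langle\alpha,\lambda\rangle\le h$ for all $\alpha\in\Phi^+$. Take $q=p^d$ with $P\subset V_q$ and $d>2nh$. Let $\Gamma=\mathbb{F}_q^\times$ act on $V_q$ through $\lambda$.

We argue with weights as in \cite{Q}. The group $V_q$ has a $\Gamma$-stable central series whose quotients are copies of $\mathbb{F}_q$, on which $\gamma$ acts by $\gamma^a$ with $1\le a\le h$. The cohomology ring of such a quotient with coefficients in $\Fb$ is generated by $H^1$ and its Bocksteins, and their weights are $\gamma^{-ap^b}$. By the Hochschild--Serre spectral sequence, each weight of $H^i(V_q,\Fb)$ with $i>0$ has the form $\gamma^{-m}$, where $m$ is a nonempty sum of at most $ih$ powers of $p$.

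A positive multiple of $p^d-1$ is not a sum of fewer than $d$ powers of $p$. Indeed, reduce the exponents modulo $d$ and carry until each occurs less than $p$ times. This does not increase the number of terms, and it ends with the base $p$ expansion of $p^d-1$. Consequently $H^i(V_q,\mathbb{F}_p)^\Gamma=0$ for $0<i\le2n$.

For such $i$, the group $H^i(V_q,\Z)$ is a finite $p$-group whose reduction modulo $p$ embeds in $H^i(V_q,\mathbb{F}_p)$. Since $|\Gamma|$ is prime to $p$, none of its $\Gamma$-subquotients has nonzero invariants. By Lemma \ref{atiyah} (1) we get $R_1(V_q)^\Gamma\subset R_n(V_q)$, so $R_1(V_q)^\Gamma$ restricts into $pR(P)$. An invariant $\psi\in R_1(V_q)\otimes\Fb$ equals $-\sum_{\gamma\in\Gamma}\gamma\psi$. It is thus a linear combination of elements of $R_1(V_q)^\Gamma$, and restricts to zero.
\end{proof}

\begin{proof}[Proof of Claim 3]
Let $x=[H,\xi]\in\N$. Since $\K/\N$ is torsion free, it suffices to prove $x\in p\K$. Equivalently, we must show that $\varphi(x)=0$ for every additive map $\varphi:\K\to\Fb$.

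For each finite subgroup $L\subset\G$ define $\varphi_L\in R(L)\otimes\Fb$ by $(\varphi_L,\zeta)=\varphi([L,\zeta])$ for $\zeta\in R(L)$. These elements are compatible with restriction and with conjugation by $\G$. Their values modulo $\mathfrak{p}$ therefore define a class function $\bar\varphi:\G\to\Fb$. Subtracting from $\varphi$ a linear combination of the reductions of the $\langle\beta_\rho,-\rangle$ does not change $\varphi(x)$. By Lemma \ref{sep} we may thus assume that $\bar\varphi$ vanishes on the $p'$-elements of $H$. We show that then $\varphi_H=0$.

Consider the subgroups $C\times P\subset H$, with $C$ a cyclic $p'$-group and $P$ a $p$-group. The characters induced from them generate a subgroup of $R(H)$ of index prime to $p$ \cite[\S10.2]{S}. So it suffices to show that $\varphi_{C\times P}=0$. Evaluation at the elements of $C$ gives an isomorphism
$$R(C\times P)\otimes\Fb\cong\bigoplus_{t\in C}R(P)\otimes\Fb.$$
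Let $\varphi_{t,P}$ be the component of $\varphi_{C\times P}$ at $t$. It can be computed in $\langle t\rangle\times P$. Hence it is defined for every semisimple $t\in\G$ and every finite $p$-subgroup $P$ of $C_\G(t)$, compatibly with restriction in $P$ and conjugation of $(t,P)$. Its degree is $\bar\varphi(t)$, which is zero for the elements $t$ under consideration.

As $\G$ is simply connected, $C_\G(t)$ is connected and reductive \cite[\S3.5]{Ca}, and $P$ lies in one of its Borel subgroups by Sylow's theorem. After conjugation we may assume that $t\in{\bf T}$ and $P\subset{\bf V}$, where ${\bf V}=C_\G(t)\cap{\bf U}$. The element $\varphi_{t,V_q}$ lies in $R_1(V_q)\otimes\Fb$ and is $T_q$-invariant. Claim 2 gives $\varphi_{t,P}=0$. This proves Claim 3, and with it Proposition \ref{K0}.
\end{proof}

For a character $\chi:Z\to\C^\times$, let $A_\chi$ be the direct factor of $\C\G$ on which $Z$ acts by $\chi$. Then $\K=\bigoplus_\chi\K_\chi$ with $\K_\chi=K_0(A_\chi)$. Proposition \ref{K0} shows that $\N=\bigcap_mp^m\K$. Hence $\N=\bigoplus_\chi\N_\chi$ with $\N_\chi=\N\cap\K_\chi$. Here $\N_\chi$ is free over $\Z[1/p]$ and $\K_\chi/\N_\chi$ is free over $\Z$. Define $\tau:\K\to\mathbb{Q}$ and $\varepsilon:\K\to\Z$ by
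$$\tau([H,\xi])=\frac{|Z|\,\xi(1)}{|H|},\qquad\varepsilon([H,\xi])=(1_H,\xi).$$
We have $\tau([A_1])=\varepsilon([A_1])=1$. The map $\varepsilon$ vanishes on $\N$, and on $\K_\chi$ for $\chi\ne1$.

\begin{Prop}\label{cone}
A nonzero $x\in\K_\chi$ is positive if and only if $\tau(x)>0$ and $\varepsilon(x)\ge0$.
\end{Prop}
\begin{proof}
The conditions are clearly necessary. Conversely, write $x=[H,\xi]$ with $Z\subset H$ and $\xi(zh)=\chi(z)\xi(h)$ for $z\in Z$. Let $\eta$ be an irreducible character of $G_q\supset H$. Its multiplicity in $\op{Ind}_H^{G_q}\xi$ is zero unless its central character is $\chi$, and it is $\varepsilon(x)$ if $\eta$ is trivial. In the remaining cases, Lemma \ref{gluck} shows that it equals
$$\frac1{|H|}\sum_{h\in H}\eta(h)\xi(h^{-1})=\eta(1)\big(\tau(x)+O(q^{-1/2})\big),$$
uniformly in $\eta$. So $\op{Ind}_H^{G_q}\xi$ is a character for large $q$.
\end{proof}

\begin{Prop}\label{pair}
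We have $\N_\chi\neq0$ for all $\chi$. If $\G$ has rank $1$, then $\N_\chi$ has finite rank. If $\G$ has rank at least $2$, then $\N_\chi$ has infinite rank, and the isomorphism class of the pair $(\K_\chi\cap\ker\varepsilon,\tau)$ depends only on $p$.
\end{Prop}
\begin{proof}
Let $\alpha$ be a root and let $S$ be a finite group with $Z\subset S\subset\ker\alpha$. Extend $\chi$ to a linear character $\theta$ of $S$, and let $\psi$ be a nontrivial linear character of $U_{\alpha,p}$. Since $\beta_\rho(su)=\beta_\rho(s)$ for $s\in S$ and $u\in U_{\alpha,p}$, we have
\begin{equation}\label{elt}
x=[S\times U_{\alpha,p},\theta\otimes\psi]\in\N_\chi,\qquad\tau(x)=\frac{|Z|}{p|S|}.
\end{equation}
Thus $\N_\chi\ne0$. By Lemma \ref{sep}, the group $\N$ is killed by all class functions that depend only on the semisimple part. By Lemma \ref{classes}, its rank is then at most the number of non-semisimple classes. For $SL_2$ this number is at most two.

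Let the rank be at least $2$. Then $\ker\alpha$ contains a nontrivial torus, so $|S|/|Z|$ can be made divisible by any integer prime to $p$. As $\N_\chi$ is $p$-divisible, (\ref{elt}) gives $\tau(\N_\chi)=\mathbb{Q}$. In particular $\N_\chi$ has infinite rank.

There are infinitely many irreducible rational representations $\rho$ whose central character lifts to $\chi$. Their highest weights are distinct, so the $\beta_\rho$ are linearly independent on ${\bf T}$. By Lemma \ref{classes} the forms $\langle\beta_\rho,-\rangle$ are linearly independent. They vanish on $\N$, and on $\K_{\chi'}$ for $\chi'\ne\chi$. Hence $\K_\chi/\N_\chi$ has infinite rank, and
$$\K_\chi\cap\ker\varepsilon=\N_\chi\oplus F,$$
where $F$ is a free abelian group of countably infinite rank. Since $\tau(\N_\chi)=\mathbb{Q}$, we may modify a basis of $F$ by elements of $\N_\chi$ so that $\tau(F)=0$. Now apply Lemma \ref{abel} (2) to $(\N_\chi,\tau)$.
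\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $\G$ be of any isogeny type. As an abstract group it is a central quotient of its simply connected cover. So $\C\G$ is the product of $|Z(\G)|$ of the algebras $A_\chi$ of the cover, and $A_1$ is one of them.

Suppose that the rank is at least $2$. For $\chi\ne1$, Propositions \ref{cone} and \ref{pair} show that the ordered group $\K_\chi$ depends only on $p$. By Lemma \ref{elliott}, so does the Morita class of $A_\chi$. For $\chi=1$ we have $\K_1=\Z[A_1]\oplus(\K_1\cap\ker\varepsilon)$. A nonzero element $m[A_1]+y$ of this sum is positive exactly when $m\ge0$ and $m+\tau(y)>0$. Hence the ordered group $\K_1$ together with $[A_1]$ depends only on $p$, and so does the isomorphism class of $A_1$. In rank $1$, conditions (a) and (b) imply that $\G\cong\G'$ as abstract groups. This proves the sufficiency of (a)--(c) and the last assertion.

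Conversely, the center and $K_0$ are Morita invariants. The center of $\C\G$ is $\C Z(\G)$, because noncentral classes are infinite. This gives (b). By Propositions \ref{K0} and \ref{pair}, the only prime $\ell$ with $\bigcap_m\ell^mK_0(\C\G)\ne0$ is $p$. For $\ell=p$ this subgroup has finite rank exactly when $\G$ has rank $1$. This gives (a) and (c).
\end{proof}

\begin{Rem}
(1) A connected reductive group is the quotient of a product ${\bf S}\times\G_1\times\cdots\times\G_m$ by a finite central subgroup, with ${\bf S}$ a torus and the $\G_i$ simple and simply connected. Its group algebra is therefore a finite product of algebras $C\otimes A_{\chi_1}\otimes\cdots\otimes A_{\chi_m}$, where $C$ is a direct factor of $\C{\bf S}$. For a given $p$, the factors $A_{\chi_i}$ fall into at most four Morita classes.

(2) The group $C^*$-algebra of $\G$ is an AF algebra with the same ordered $K_0$ and unit class as $\C\G$. By \cite{E}, the simple groups over $\Fb$ with trivial center and rank at least $2$ also have isomorphic group $C^*$-algebras.
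\end{Rem}

\section{Modules of finite length}
In this section $\G$ is simple with trivial center, of any rank, and $A=\C\G$. The letter $D$ denotes a finite dimensional semisimple subalgebra of $A$. The \emph{twist} of a module $M$ by $\alpha\in\op{Aut}_\C(A)$ is the space $M$ with the action $a\cdot v=\alpha(a)v$.

\begin{Lem}\label{simple}
Let $V$ be an irreducible $A$-module.

\noindent $(1)$ $\op{End}_A(V)=\C$.

\noindent $(2)$ If $V$ is trivial, then it is injective.

\noindent $(3)$ If $V$ is nontrivial, then for every $D$ it contains each simple $D$-module with countably infinite multiplicity.
\end{Lem}
\begin{proof}
(1) holds because $V$ has countable dimension. The functor of $\G$-coinvariants is a direct limit of exact functors and $\op{Hom}_A(-,\op{tr})$ is its dual, which gives (2).

For (3), let $e\in D$ be a nonzero idempotent and let $m>0$. The abstract group $\G$ is simple, so it acts faithfully on $V$. Hence, for a root $\alpha$, some nontrivial linear character $\psi$ of $U_{\alpha,q}$ occurs in $V$. The projective module $P$ induced from $\psi$ has $\varepsilon([P])=0$ and $\tau([P])=1/q$. For large $q$, Proposition \ref{cone} shows that $P^m$ is a direct summand of $Ae$. Thus $\dim eV=\dim\op{Hom}_A(Ae,V)\ge m$.
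\end{proof}

Let $M$ be an $A$-module of length $n$. Let $\langle M\rangle$ be the full subcategory of subquotients of finite direct sums of copies of $M$. Its objects have finite length and its Hom spaces are finite dimensional. By a result of Gabber \cite[Proposition 2.14]{De}, such a category $\langle M\rangle$ has a projective generator. Let $Q$ be the direct sum of the projective covers of its simple objects, each taken once, and put $\Lambda=\op{End}_A(Q)^{\op{op}}$. Then $\op{Hom}_A(Q,-)$ is an equivalence from $\langle M\rangle$ to the category of finite dimensional $\Lambda$-modules, with inverse $Q\otimes_\Lambda-$.

The algebra $\Lambda$ is \emph{basic}, that is, its simple modules are one dimensional. So $\op{Hom}_A(Q,M)$ has dimension $n$. It is a faithful $\Lambda$-module, since $\Lambda$ is a subquotient of a sum of copies of it. A choice of basis thus identifies $\Lambda$ with a subalgebra $\Lambda(M)\subset M_n(\C)$. If $\op{tr}$ is a composition factor of $M$, we mark the corresponding simple $\Lambda$-module, which is injective.

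Define a \emph{marked algebra of size $n$} to be a basic subalgebra of $M_n(\C)$ with at most one marked simple module, which is required to be injective.

\begin{Thm}\label{length}
The map $M\mapsto\Lambda(M)$ is a bijection from the $\C\G$-modules of length $n$, up to isomorphism and twisting, to the marked algebras of size $n$, up to conjugation by $GL_n(\C)$.
\end{Thm}

The map is well defined because $\op{tr}$, being the only finite dimensional irreducible module, is fixed by all twists. For an $A$-$\Lambda$-bimodule $Q$, we say that $A$ is \emph{dense} in $\op{End}_\Lambda(Q)$ if every element of $\op{End}_\Lambda(Q)$ agrees on any given finite dimensional subspace with some element of $A$.

\begin{Prop}\label{back}
Let $Q$ and $Q'$ be $A$-$\Lambda$-bimodules of countable dimension, with $A$ dense in $\op{End}_\Lambda(Q)$ and in $\op{End}_\Lambda(Q')$. Suppose that $Q\cong Q'$ as $D$-$\Lambda$-bimodules for every $D$. Then there are $\alpha\in\op{Aut}_\C(A)$ and a $\Lambda$-linear bijection $\theta:Q\to Q'$ such that $\theta(av)=\alpha(a)\theta(v)$ for all $a\in A$ and $v\in Q$.
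\end{Prop}
\begin{proof}
We first show that a $D$-$\Lambda$-automorphism $z$ of $Q'$ agrees, on any finite dimensional subspace $X$, with a unit $c\in A$ that commutes with $D$. We may assume that $X$ is $D$-stable. Choose $b,b'\in A$ such that $b$ agrees with $z$ on $X$ and $b'$ agrees with $z^{-1}$ on $zX$. Let $e^k_{ij}$ be matrix units for the simple factors of $D$. Replace $b$ by $\sum_{k,i}e^k_{i1}be^k_{1i}$, and likewise for $b'$. This preserves the stated properties, and now $b$ and $b'$ lie in the centralizer $E$ of $D$ in some $\C G_q\supset D$. The algebra $E$ is semisimple. Let $x\in(Q')^m$ list a basis of $X$ and put $y=zx$. Then $Ex=Ey$. By semisimplicity, the two surjections $E\to Ex$ given by $a\mapsto ax$ and $a\mapsto ay$ differ by an automorphism of the left module $E$. Hence $y=cx$ for a unit $c\in E$.

Call a triple $(D,u,r)$ \emph{admissible} if $u\in A^\times$ and $r:Q\to Q'$ is a $\Lambda$-linear bijection with $r(dv)=udu^{-1}r(v)$ for $d\in D$. Such triples exist by assumption. Suppose we are given one, together with a larger subalgebra $\tilde D\supset D$ and a finite dimensional $X\subset Q$. Choose a $\tilde D$-$\Lambda$-isomorphism $r_0:Q\to Q'$. The automorphism $r(ur_0)^{-1}$ of $Q'$ commutes with $uDu^{-1}$. So it agrees on $ur_0X$ with a unit $c$ that commutes with $uDu^{-1}$. The triple $(\tilde D,cu,cur_0)$ is admissible, conjugation by $cu$ agrees on $D$ with conjugation by $u$, and $cur_0$ agrees with $r$ on $X$.

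The same step can be applied to $(uDu^{-1},u^{-1},r^{-1})$, with the roles of $Q$ and $Q'$ exchanged. Alternating the two steps, we obtain admissible triples $(D_m,u_m,r_m)$ with $D_m\subset D_{m+1}$, and increasing finite dimensional subspaces $X_m$ (each chosen after $r_m$), such that
$$\bigcup D_m=\bigcup u_mD_mu_m^{-1}=A,\qquad\bigcup X_m=Q,\qquad\bigcup r_mX_m=Q'.$$
Moreover, $u_{m+1}$ and $u_m$ induce the same map on $D_m$, and $r_{m+1}=r_m$ on $X_m$. The eventual values of $u_mau_m^{-1}$ and $r_m(v)$ define $\alpha(a)$ and $\theta(v)$.
\end{proof}

\begin{proof}[Proof of injectivity in Theorem \ref{length}]
Suppose that $\Lambda(M)=\Lambda(M')=\Lambda$, with the same marking. Then $M=Q\otimes_\Lambda\C^n$ and $M'=Q'\otimes_\Lambda\C^n$, where $Q$ and $Q'$ are the projective generators above. It suffices to check the hypotheses of Proposition \ref{back}.

Let $f\in\op{End}_\Lambda(Q)$ and $v\in Q^m$. Since $Q$ generates $\langle M\rangle$, the module $Av$ is a sum of images of $A$-linear maps $Q\to Q^m$. These maps are given by elements of $\Lambda$, so $f$ preserves their images. Hence $f(v)\in Av$, which proves density.

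The functor $Q\otimes_\Lambda-$ is exact. So $Q$ is flat, and hence projective, over the finite dimensional algebra $\Lambda$. Since $D$ is semisimple, $Q$ is a bimodule direct summand of $D\otimes_\C Q$. It is thus projective over $D\otimes\Lambda^{\op{op}}$, and is determined by the bimodule $Q/Q\op{rad}\Lambda$. This is the direct sum, over the simple $\Lambda$-modules $S$, of the spaces $Q\otimes_\Lambda S$, with $\Lambda$ acting on the right by the character of $S$. Each $Q\otimes_\Lambda S$ is an irreducible $A$-module, and it is trivial exactly when $S$ is marked. By Lemma \ref{simple} (3), it is isomorphic to $Q'\otimes_\Lambda S$ as a $D$-module. Hence $Q\cong Q'$ as $D$-$\Lambda$-bimodules.
\end{proof}

\begin{proof}[Proof of surjectivity in Theorem \ref{length}]
Let $\Lambda$ be a marked algebra of size $n$. Let $e_0$ be a primitive idempotent belonging to the marked module, or $e_0=0$ if there is none, and put $e_1=1-e_0$. The injectivity of the marked module means that $e_0\Lambda=\C e_0$. Let $V_0=\op{tr}$, let $V_1$ be a nontrivial irreducible $A$-module, and put
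$$Q=(V_0\otimes e_0\Lambda)\oplus(V_1\otimes e_1\Lambda),\qquad\mathcal{R}=\op{End}_\Lambda(Q).$$
Let $\pi_0:A\to\mathcal{R}$ be the action on the first factors. We shall perturb it to an action with dense image.

\smallskip
\noindent{\bf Claim.} {\it Given $D$ and a finite dimensional $X\subset Q$, there is an $s\in\mathcal{R}^\times$ commuting with $\pi_0(D)$ such that every $f\in\mathcal{R}$ agrees on $X$ with an element of $s^{-1}\pi_0(A)s$.}

\smallskip
Put $Y_0=V_0$, and choose a finite dimensional $D$-submodule $Y_1\subset V_1$ such that $X\subset Y:=\bigoplus_jY_j\otimes e_j\Lambda$. For $j=0,1$ let $(\lambda_{jk})_k$ be a basis of $e_1\Lambda e_j$. By Lemma \ref{simple} (3) there are $D$-linear embeddings $\sigma_{jk}:Y_j\to V_1$ such that the sum of $Y_1$ and all their images is direct. Extend the $\sigma_{1k}$ to $V_1$ using a $D$-linear projection onto $Y_1$ that kills these images. Define $\nu\in\mathcal{R}$ by
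$$\nu(v\otimes\lambda)=\sum_k\sigma_{jk}(v)\otimes\lambda_{jk}\lambda\qquad(v\in V_j,\ \lambda\in e_j\Lambda).$$
Then $\nu^2=0$, so $s=1+\nu$ is a unit, and it commutes with $\pi_0(D)$. For $y\in Y_j$ we have
$$\pi_0(a)s(y\otimes e_j)=ay\otimes e_j+\sum_ka\sigma_{jk}(y)\otimes\lambda_{jk}.$$
By the Jacobson density theorem, $a$ can be chosen to act on $V_0$ by any scalar, to kill $Y_1$, and to be any linear map into $V_1$ on $\bigoplus\sigma_{jk}(Y_j)$. Now $Qe_1=V_1\otimes e_1\Lambda e_1$ and $Qe_0=(V_0\otimes e_0)\oplus(V_1\otimes e_1\Lambda e_0)$. So every $\Lambda$-linear map $Y\to Q$ is the restriction of some $\pi_0(a)s$. Applying this to $sf$ proves the claim.

\smallskip
Write $Q$ as an increasing union of finite dimensional $\Lambda$-direct summands $Q_m$. We construct conjugates $\pi_m$ of $\pi_0$ and subalgebras $\C=D_0\subset D_1\subset\cdots$ with union $A$. Given $\pi_{m-1}=r^{-1}\pi_0r$, apply the claim to $D_{m-1}$ and $rQ_m$, and put $\pi_m=(sr)^{-1}\pi_0(sr)$. Then $\pi_m=\pi_{m-1}$ on $D_{m-1}$, and every element of $\mathcal{R}$ agrees on $Q_m$ with an element of $\pi_m(A)$. Since $\op{End}_\Lambda(Q_m)$ is finite dimensional, we can choose $D_m$ so large that each of its elements is the restriction of an element of $\pi_m(D_m)$. The $\pi_m$ stabilize to a homomorphism $\pi:A\to\mathcal{R}$. Its image is dense: given $f$ and $X$, take $m$ with $X+fX\subset Q_m$ and compose $f$ with a projection onto $Q_m$.

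Let $A$ act on $Q$ through $\pi$. The functor $F=Q\otimes_\Lambda-$ is exact and faithful, because $Q$ is a projective right $\Lambda$-module with $\Lambda$ as a direct summand. Let $N$ be a finite dimensional $\Lambda$-module and let $L$ be an $A$-submodule of $F(N)$. By density, $L$ is $\mathcal{R}$-stable. Put $N'=\sum_\mu(\mu\otimes1)(L)\subset N$, where $\mu$ runs over $\op{Hom}_\Lambda(Q,\Lambda)$. The dual basis lemma gives $L\subset F(N')$. The reverse inclusion holds because the maps $v\mapsto w\mu(v)$, for $w\in Q$, lie in $\mathcal{R}$.

Thus every submodule of $F(N)$ comes from a submodule of $N$. Applied to graphs of homomorphisms, this shows that $F$ is full. Since $\C^n$ is a faithful $\Lambda$-module, $F$ is an equivalence onto $\langle M\rangle$, where $M=F(\C^n)$. For simple $S$, the space $F(S)=\bigoplus_jV_j\otimes e_jS$ is finite dimensional exactly when $S$ is marked. Hence $\Lambda(M)=\Lambda$ with the given marking.
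\end{proof}

\begin{Cor}\label{trans}
Let $V_1,\dots,V_m$ and $V_1',\dots,V_m'$ be two lists of pairwise non-isomorphic nontrivial irreducible $\C\G$-modules. Then a single automorphism of $\C\G$ twists $V_i'$ into $V_i$ for every $i$. In particular, every nontrivial irreducible module is a twist of the Steinberg module.
\end{Cor}
\begin{proof}
Apply Proposition \ref{back} to $\bigoplus V_i$ and $\bigoplus V_i'$, with $\Lambda=\C^m$. Its hypotheses hold by Lemma \ref{simple} and the Jacobson density theorem.
\end{proof}

For $PGL_2$ and modules with a ${\bf B}$-stable line, the next result is contained in \cite{CD3}.

\begin{Cor}
Let $V$ and $V'$ be any irreducible $\C\G$-modules. Then $\op{Ext}^1_{\C\G}(V,V')\ne0$ if and only if $V'$ is nontrivial.
\end{Cor}
\begin{proof}
One direction is Lemma \ref{simple} (2). For the other, apply Theorem \ref{length} with $n=2$. If $V\cong V'$, use the algebra generated by a nonzero nilpotent matrix. Otherwise use the upper triangular matrices, and mark the simple quotient of $\C^2$ if $V$ is trivial. In each case we obtain a nonsplit module of length two. By Corollary \ref{trans}, a twist of it has submodule $V'$ and quotient $V$.
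\end{proof}

We finally turn to $\Mtr=\C[\G/{\bf B}]$. Let $I$ index the simple roots. For $J\subset I$, let $W_J$ and ${\bf P}_J$ be the standard parabolic subgroups, $\Phi_J$ the corresponding root system, and $w_J$ the longest element of $W_J$. Let $\Mtr_J$ be the submodule generated by $\eta_J=\sum_{w\in W_J}(-1)^{\ell(w)}w{\bf B}$, and let $E_J$ be its quotient by the sum of the $\Mtr_K$ with $K\supsetneq J$.

We use two facts from \cite[Section 3]{CD1}. First, the $E_J$ are irreducible and pairwise non-isomorphic, and they are the composition factors of $\Mtr$, each occurring once; here $E_\emptyset=\op{tr}$. Second, the basis constructed there shows that $E_K$ is a permutation module for ${\bf U}$ whose orbits have the form ${\bf U}/{\bf U}'_{w_Kw^{-1}}$, with $w$ of minimal length in $wW_K$. Here ${\bf U}'_x$ is generated by the ${\bf U}_\alpha$ with $\alpha,x\alpha\in\Phi^+$.

\begin{Cor}\label{flag}
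The algebra $\Lambda(\Mtr)$ is spanned by the matrix units $e_{KJ}$ with $J\subset K\subset I$, and is marked at $\emptyset$. Hence, if $\G$ and $\G'$ are simple groups over $\Fb$ with trivial center and the same rank, there are an algebra isomorphism $\alpha:\C\G\to\C\G'$ and a linear bijection $\theta:\C[\G/{\bf B}]\to\C[\G'/{\bf B}']$ with $\theta(av)=\alpha(a)\theta(v)$.
\end{Cor}
\begin{proof}
The composition factors of $\Mtr_J$ are the $E_K$ with $K\supset J$. Suppose that $E_K$ is a quotient of $\Mtr_J$. The image of $\eta_J$ is a nonzero vector fixed by $R_u({\bf P}_J)$. So this connected normal subgroup of ${\bf U}$ has a finite orbit on some ${\bf U}/{\bf U}'_{w_Kw^{-1}}$, and therefore lies in ${\bf U}'_{w_Kw^{-1}}$. Then $w_Kw^{-1}$ maps $\Phi^+\setminus\Phi_J$ into $\Phi^+$. This forces $ww_K\in W_J$, and so $K=J$. Thus $\Mtr_J$ has simple head $E_J$. By multiplicity one, it is the smallest submodule of $\Mtr$ with $E_J$ as a composition factor.

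The algebra $\Lambda(\Mtr)\subset M_n(\C)$ has $n=2^{|I|}$ simple modules. After conjugation it contains the diagonal matrices, so it is spanned by the matrix units it contains. It contains $e_{KJ}$ exactly when $E_K$ occurs in the smallest submodule in which $E_J$ occurs, that is, when $K\supset J$. The last assertion now follows from Theorems \ref{main} and \ref{length}.
\end{proof}

\section{Further questions}
Theorem \ref{main} fails for coefficient fields of large positive characteristic. If $\Bbbk$ has characteristic $\ell>0$ not dividing $p|W|$, then $H^*(\G,\Bbbk)$ is a polynomial ring whose number of generators is the rank of $\G$ \cite{FM}. So the algebra $\Bbbk\G$ determines the rank. We end with some problems that our methods leave open.

\smallskip
\noindent $\bullet$ For which primes $\ell$ does the category of $\bar{\mathbb{F}}_\ell\G$-modules determine the root system? Does the algebra $\mathbb{Q}\G$ determine it?

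\smallskip
\noindent $\bullet$ In rank at least $2$, the algebras $A_\chi$ with $\chi\ne1$ are all Morita equivalent. Which of them are isomorphic?

\smallskip
\noindent $\bullet$ What replaces Theorem \ref{main} for groups of Lie type over an arbitrary infinite subfield of $\Fb$?

\smallskip
\noindent $\bullet$ The isomorphisms obtained here depend on infinitely many choices. Can one of them be described explicitly?

\end{document}
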